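# Sharp Determinant Counts for Neural Wave Functions of the Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pairing is a demanding test for neural wave functions. Lou *et al.* found numerically that a FermiNet built from geminals (the AGPs FermiNet) describes the unitary Fermi gas far better than one built from block-diagonal determinants (the Slater FermiNet). They also showed that the first family contains the second. We prove a strict separation for their Hamiltonian, valid for networks of every size. With one real determinant, the Slater FermiNet stays a finite distance above the ground-state energy. With two, reaching an energy error $\delta$ costs a local-energy variance $e^{\Theta(1/\delta)}$. With three, the cost is $\Theta(1/\delta)$ for eight or more particles. Four make the error and the variance vanish together. In contrast, one geminal suffices to converge the energy, and two suffice to converge the variance as well. We also prove a converse to the known inclusion: three block-diagonal determinants reproduce any AGPs FermiNet with only polynomial growth of the network. Exponentially many determinants are therefore not needed to represent these paired states.

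## I. Introduction

The unitary Fermi gas (UFG) consists of two species of fermions with a short-range attraction of infinite scattering length. It has no small parameter, and quantitative work on its superfluid ground state relies on quantum Monte Carlo methods with paired trial functions [1].

Lou *et al.* [2] applied the FermiNet [3] to this system. The original Slater FermiNet failed beyond about ten particles. At fixed network size, the number of determinants it needed appeared to grow exponentially. Replacing orbitals by geminals removed the difficulty, and Kim *et al.* [4] obtained related results with Pfaffians. Reference [2] also showed that the AGPs FermiNet contains the Slater FermiNet. This inclusion leaves open whether the larger family can reach lower energies once the networks are unrestricted, and whether the exponential cost is unavoidable.

Later theory has mainly supplied upper bounds. Any continuous antisymmetric function of $N$ particles in three dimensions is a sum of $3N+1$ determinants with continuous many-body orbitals [5]; see also Refs. [6,7]. The strongest variational result we know is due to Carleo and Rossi [8]. They prove that one fixed *complex* determinant times a symmetric function is dense in the Sobolev space $H^1$, which controls the energy. At most two such terms are dense in $H^2$, which controls the variance. Their theorem gives no lower bound for trainable orbitals, and they leave the dependence of the cost on $N$ open.

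Known exponential lower bounds concern orbitals without backflow or polynomial orbitals [9,10]. It is also known that a real product of spin-up and spin-down determinants has at least four nodal cells, whereas correlated and paired wave functions can have two [11,12]. That observation is the idea behind our bound for one determinant. It does not apply to sums of determinants.

Here we prove lower bounds for the exact UFG ground state that hold for all continuous many-body orbitals, together with matching constructions. We also give a polynomial-size conversion of geminals into determinants.

Section II fixes the notation for the FermiNet. Section III treats geminals and proves the conversion, Theorem 1. Section IV proves our main result on energy and variance, Theorem 2, and Sec. V discusses its scope. The Appendices contain three supporting proofs.

## II. FermiNet

We consider $N=2p\ge4$ particles in a periodic cube, rescaled to $\mathbb T=\mathbb R^3/(2\pi\mathbb Z)^3$. The spin-up positions are $X=(x_1,\dots,x_p)$, the spin-down positions are $Y=(y_1,\dots,y_p)$, and $R=(X,Y)$. Wave functions are antisymmetric in $X$ and in $Y$. A function is *invariant* if it is symmetric in $X$ and in $Y$. Norms use the uniform probability measure.

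The one-particle stream of the periodic FermiNet receives the sines and cosines of a particle's coordinates. The two-particle stream receives those of a separation vector, together with a Lipschitz periodic distance. Each layer adds the $\tanh$ of an affine map to each stream. The one-particle stream also reads the averages of both streams over each spin species. Its output for a particle at $r$ is a vector $h(r;R)$, invariant in $R$.

Orbitals are spin-dependent linear read-outs of $h$, multiplied by plane-wave envelopes. Our constructions use constant envelopes. The Slater FermiNet with $D$ block-diagonal determinants is

$$
\Phi=\sum_{k=1}^D A_k^\uparrow A_k^\downarrow,\qquad
A_k^\uparrow=\det[\phi_a^{k\uparrow}(x_j;R)],\quad
A_k^\downarrow=\det[\phi_a^{k\downarrow}(y_j;R)].
\tag{1}
$$

A *dense* determinant instead uses one $N\times N$ matrix, with a row for each particle. As in Ref. [2], all quantities are real unless we say otherwise.

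To describe what the network can compute, we define a *program*. It is a sequence of operations on one-particle and two-particle features, starting from the network inputs. The allowed operations are affine combinations, products, $\tanh$, and the averages just described.

**Lemma 1.**
(a) The outputs of a program with $m$ steps can be approximated arbitrarily well in $W^{1,\infty}$ by read-outs of a FermiNet with $O(m)$ layers of width $O(m)$.
(b) Any finite set of smooth functions $f(r;R)$, invariant in $R$, can be approximated arbitrarily well in $C^2$ by multiples of FermiNet output units.

The proof is in Appendix A.

Following Refs. [5,8], we use projected Vandermonde determinants. Let $t_k(r)=\cos r^{(k)}$ for $k=1,2,3$, and let $t_4(r)=\sin(r^{(1)}+r^{(2)}+r^{(3)})$. Define

$$
V_k=\det[t_k(x_j)^{a-1}]\,\det[t_k(y_j)^{a-1}],\qquad
Z_D=\{V_1=\dots=V_D=0\}.
$$

Thus $V_k$ vanishes exactly when two particles of equal spin have the same value of $t_k$. If a smooth wave function $\Phi$ vanishes near $Z_D$, then

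$$
\Phi=\sum_{k=1}^D J_kV_k,\qquad J_k=\frac{\Phi V_k}{V_1^2+\dots+V_D^2}.
\tag{2}
$$

Each $J_k$ is smooth and invariant. Absorbing it into one orbital puts $\Phi$ in the form (1).

## III. AGP Singlet FermiNet

The AGPs FermiNet with $D$ geminals is

$$
\Phi=\sum_{k=1}^D\det[\varphi^k_{ij}],\qquad
\varphi^k_{ij}=\sum_\gamma w^k_\gamma\,h_\gamma(x_i;R)\,h_\gamma(y_j;R).
\tag{3}
$$

Reference [2] also allows envelopes, a bias, and a term from the two-particle stream.

Any smooth kernel $B(r,r';R)$ that is symmetric in $r,r'$ and invariant in $R$ is a $C^2$ limit of geminals (3). To see this, truncate its Fourier series and write it as a sum of terms $f(r)f'(r')+f'(r)f(r')$, where $f$ and $f'$ may depend on $R$. Each term equals

$$
\tfrac12\big[(f+f')(r)\,(f+f')(r')-(f-f')(r)\,(f-f')(r')\big],
$$

so Lemma 1(b) applies.

### A. One geminal in place of two determinants

Let $Z'$ be the set on which two different opposite-spin pairs coincide: $x_i=y_j$ and $x_{i'}=y_{j'}$ with $(i,j)\ne(i',j')$. Its pieces have codimension six.

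**Lemma 2.** Let $\Phi$ be a smooth real wave function that vanishes near $\{V_k=V_l=0\}\cup Z'$ for some $k\ne l$. Then $\Phi=\det[B(x_i,y_j;R)]$ for a kernel $B$ as above. It is also one dense determinant of smooth real orbitals.

*Proof.* We write the indices as $1$ and $2$. Where $V_k\ne0$, let $P_k$ be the permutation matrix with $(P_k)_{ia}=1$ when $x_i$ has the $a$-th smallest value of $t_k$. Define $Q_k$ from $Y$ in the same way. These matrices are locally constant.

Let $I_-=\mathrm{diag}(1,\dots,1,-1)$. For each permutation matrix $\Pi$, fix a smooth path $\gamma_\Pi:[0,1]\to SO(p)$. It starts at the identity and ends at whichever of $\Pi$ and $\Pi I_-$ has determinant $+1$.

Let $s\in[0,1]$ be a smooth function of the ratio $V_2^2/(V_1^2+V_2^2)$, equal to $0$ when the ratio is at most $1/3$ and to $1$ when it is at least $2/3$. Where $V_1V_2\neq0$, set

$$
\varphi=P_1\gamma_{P_1^TP_2}(s)\;
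\mathrm{diag}(1,\dots,1,\ \Phi\det P_1\det Q_1)\;
\big[Q_1\gamma_{Q_1^TQ_2}(s)\big]^T .
\tag{4}
$$

Then $\det\varphi=\Phi$. At $s=0$ and $s=1$ the matrix equals

$$
P_k\,\mathrm{diag}(1,\dots,1,\ \Phi\det P_k\det Q_k)\,Q_k^T
$$

with $k=1$ and $k=2$, respectively. It therefore extends smoothly to the complement of $\{V_1=V_2=0\}$.

The quantities $s$, $P_1^TP_2$, $Q_1^TQ_2$ and $\Phi\det P_1\det Q_1$ are invariant. Hence relabeling $X$ permutes the rows of $\varphi$, and relabeling $Y$ permutes its columns.

Choose a smooth invariant $\chi$ that equals $1$ on the support of $\Phi$ and vanishes near $\{V_1=V_2=0\}\cup Z'$. Then $\chi\varphi$ is smooth everywhere and has determinant $\chi^p\Phi=\Phi$.

By compactness there is a $\rho>0$ with two properties on the support of $\chi$. Equal-spin particles are more than $\rho$ apart, and at most one opposite-spin pair is within distance $\rho$. Take an even smooth bump $\lambda$ supported in $|r|<\rho$, with $\lambda(0)=1$, and put

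$$
B(r,r';R)=\sum_{i,j}\frac{\chi\varphi_{ij}}{1+\lambda(x_i-y_j)^2}
\Big[\lambda(r-x_i)\lambda(r'-y_j)+\lambda(r'-x_i)\lambda(r-y_j)\Big].
\tag{5}
$$

At $(r,r')=(x_m,y_n)$ only the term $(i,j)=(m,n)$ survives, and it gives $\chi\varphi_{mn}$.

For the dense determinant, let $U_k=P_k\oplus Q_k$ and take paths in $SO(N)$. The same argument applies to

$$
M=\chi\,U_1\gamma_{U_1^TU_2}(s)\,\mathrm{diag}(1,\dots,1,\ \Phi\det U_1).
$$

The orbitals are $\sum_iM_{ia}\lambda(r-x_i)$ for spin up and $\sum_jM_{p+j,a}\lambda(r-y_j)$ for spin down. ∎

### B. Relations between the two Ansätze

We now reverse the inclusion of Ref. [2], at polynomial cost. Conversions between other neural Ansätze, on lattices, are studied in Ref. [13].

**Theorem 1.** Let $\Phi$ be an AGPs FermiNet with any number of geminals. Let $n$ bound the particle number, the number of parameters and the components of the envelope wave vectors. For every $0<\eta<1/2$ there is a real Slater FermiNet $\Phi'$ with **three** determinants and at most $(n+\log\eta^{-1})^{C}$ parameters such that

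$$
\|\Phi'-\Phi\|_{H^1}\le\eta\,\|\Phi\|_{W^{1,\infty}} .
$$

The constant $C$ is absolute.

For a fixed bounded pair potential, the energy is continuous in $H^1$. Matching the energy of a normalized $\Phi$ to within $\delta$ therefore takes a size polynomial in $n$, $\log\delta^{-1}$ and $\log\|\Phi\|_{W^{1,\infty}}$. This remains polynomial when $\Phi$ has exponentially high peaks.

*Proof.* Throughout, $k\in\{1,2,3\}$. A program is *short* if its length is polynomial in $n+\log\eta^{-1}$.

*Step 1: $V_k\Phi$ and $V_k^2$ have short programs.* For each geminal,

$$
V_k\det[\varphi_{ij}]=\det[G_{ab}],\qquad
G_{ab}=\sum_{i,j}t_k(x_i)^{a-1}\,\varphi_{ij}\,t_k(y_j)^{b-1}.
$$

For the geminal (3), with or without envelopes and bias, $G_{ab}$ is a sum of products of averaged one-particle features.

The optional two-particle term is a function of $x_i-y_j$ times envelopes. The two-particle stream computes this function, using a second copy with negated sines for the reversed separation. Expand $t_k(x_i)^{a-1}$ times the envelope in polynomially many plane waves, and use $e^{iq\cdot x_i}=e^{iq\cdot(x_i-y_j)}e^{iq\cdot y_j}$. The sum over $i$ is then a two-particle average, and the sum over $j$ is a one-particle average.

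Determinants have division-free arithmetic circuits of polynomial size [14], so $V_k\Phi$ has a short program. The same holds for $V_k^2$, which is a product of two Hankel determinants of power sums.

*Step 2: a computable cutoff.* Fix $0<\varepsilon<1/2$. Let $u$ run over the $\nu=2p(p-1)$ differences of $t_k$ between ordered pairs of distinct equal-spin particles. Define

$$
\Omega_k=\prod_u\frac{u^2+\varepsilon^2}{5},\qquad
g_k=\prod_u\frac{u^2}{u^2+\varepsilon^2}=\frac{V_k^4}{5^\nu\,\Omega_k}.
$$

Newton's identities give the coefficients of $f(z)=\prod_j(z-t_k(x_j))$ from averaged powers. Hence $|f(t_k(r)+i\varepsilon)|^2$ has a short program. Its product over the spin-up particles follows from Newton's identities again, and spin down is treated alike. The product of the two results is $\varepsilon^{4p}5^\nu\Omega_k$, so $\Omega_k$ has a short program.

To avoid the division in $g_k$, put $e_k=(1-\Omega_k)^{2^m}$ and

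$$
\hat g_k=g_k(1-e_k)=5^{-\nu}V_k^4\prod_{j=0}^{m-1}\Big(1+(1-\Omega_k)^{2^j}\Big).
$$

We have $(\varepsilon^2/5)^{N^2}\le\Omega_k\le1$ and $|\nabla\Omega_k|\le CN^2$. Some $m=O(N^2\log\varepsilon^{-1})$ therefore gives $e_k\le\varepsilon$ and $|\nabla e_k|\le\varepsilon$ everywhere. By repeated squaring, $\hat g_k/V_k^2$ costs only $O(m)$ further steps.

With $b_k=1-\hat g_k$, we obtain

$$
(1-b_1b_2b_3)\,\Phi=\sum_{k=1}^3V_kJ_k,\qquad
J_k=(V_k\Phi)\,\frac{\hat g_k}{V_k^2}\prod_{l<k}b_l .
\tag{6}
$$

The right side is a sum of three block-diagonal determinants. Its orbitals have short programs provided that $\log\varepsilon^{-1}=O(\log(N/\eta))$.

*Step 3: the error.* Let $w(u)=\varepsilon^2/(u^2+\varepsilon^2)$. Since $|w'|\le w/\varepsilon$,

$$
0\le b_k\le\varepsilon+\sum_uw(u),\qquad
|\nabla b_k|\le\varepsilon+C\varepsilon^{-1}\sum_uw(u).
$$

Each $u$ has the form $\cos\theta-\cos\theta'=-2\sin\frac{\theta+\theta'}2\sin\frac{\theta-\theta'}2$. Hence $|u|^{-3/4}$ is integrable. Using $w^2\le(\varepsilon/|u|)^{3/4}$ gives

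$$
\|b_k\|_2^2\le CN^4\varepsilon^{3/4},\qquad
\|\nabla b_k\|_2^2\le CN^4\varepsilon^{-5/4}.
$$

The three functions $b_k$ depend on different Cartesian components, so the integrals factorize:

$$
\|b_1b_2b_3\|_{H^1}^2\le CN^{12}\varepsilon^{1/4}.
$$

Choose $\varepsilon=(\eta/C'N^6)^8$ with $C'$ a large constant. Then (6) is within $\tfrac12\eta\|\Phi\|_{W^{1,\infty}}$ of $\Phi$ in $H^1$. Lemma 1(a) completes the proof. ∎

## IV. Results

We use the Pöschl–Teller Hamiltonian of Ref. [2], periodized by summing over images:

$$
H=-\frac12\sum_{i=1}^N\nabla_i^2-\sum_{i,j=1}^pW(x_i-y_j),\qquad
W(r)=\sum_{\mathbf n\in\mathbb Z^3}\frac{2v_0\mu^2}{\cosh^2(\mu|r+2\pi\mathbf n|)} .
\tag{7}
$$

Unitarity corresponds to $v_0=1$, but any $v_0,\mu>0$ are allowed. In this section and in Appendices B and C, the positive constants $c$ and $C$ depend only on $N$, $v_0$ and $\mu$.

Let $E_0$ be the ground-state energy. For a normalized trial function with energy $E$, the energy error and the local-energy variance are

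$$
\Delta E=E-E_0,\qquad \sigma^2=\|(H-E)\Phi\|_2^2 .
$$

We set $\sigma^2=\infty$ if $\Phi\notin H^2$. For a given Ansatz, define

$$
\sigma_*^2(\delta)=\inf\{\sigma^2:\ \Delta E\le\delta\},
$$

where the infimum runs over networks of all widths, depths and weights.

**Theorem 2.** For every even $N\ge4$ and all sufficiently small $\delta>0$, the following bounds hold.

| Ansatz | Least variance at energy error $\delta$ |
|---|---|
| One block-diagonal determinant | Unattainable: $\Delta E\ge c$ always |
| Two block-diagonal determinants | $e^{c/\delta}\le\sigma_*^2\le e^{C/\delta}$ |
| Three block-diagonal determinants, $N\ge8$ | $c/\delta\le\sigma_*^2\le C/\delta$ |
| Four or more block-diagonal determinants | $\sigma_*^2=0$ |
| One dense determinant | $e^{c/\delta}\le\sigma_*^2\le e^{C/\delta}$ |
| One *complex* block-diagonal determinant | $e^{c/\delta}\le\sigma_*^2\le e^{C/\delta}$ |
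| One geminal | $\sigma_*^2\le e^{C/\delta}$, and $\sigma_*^2=0$ if $N=4$ |
| Two or more geminals | $\sigma_*^2=0$ |

The lower bounds hold for arbitrary continuous permutation-equivariant orbitals with $\Phi\in H^1$.

For $N\ge8$, the AGPs FermiNet is thus strictly better than the Slater FermiNet at each of $D=1,2,3$. The lower bounds also cover attention networks and continuous Jastrow factors.

### A. The ground state on paired configurations

The lower bounds need one property of the exact ground state. Appendix B derives it by adapting Lieb's spin-reflection argument [15].

**Lemma 3.** The ground state $\Psi_0$ of (7) is nondegenerate, smooth and real. With a suitable sign, $\Psi_0(X,X)>0$ whenever $x_1,\dots,x_p$ are distinct.

Normalize $\Psi_0$ and $\Phi$, and choose the phase so that $a=\langle\Psi_0,\Phi\rangle\ge0$. Put $u=\Phi-\Psi_0$. If $\gamma>0$ is the spectral gap, then

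$$
\|u\|_2^2=2(1-a)\le2(1-a^2)\le2\Delta E/\gamma .
$$

Also $\langle u,(H-E_0)u\rangle=\Delta E$ and $\|(H-E_0)u\|_2^2=\sigma^2+\Delta E^2$. Since $W$ is bounded, for $\Delta E\le1$ we obtain

$$
\|u\|_{H^1}^2\le C\Delta E,\qquad
\|u\|_{H^2}^2\le C(\sigma^2+\Delta E).
\tag{8}
$$

Conversely, any $\Phi$ with $\|\Phi-\Psi_0\|_2\le1/2$ satisfies, after normalization,

$$
\Delta E\le C\|\Phi-\Psi_0\|_{H^1}^2,\qquad
\sigma^2\le C\|\Phi-\Psi_0\|_{H^2}^2 .
\tag{9}
$$

### B. Lower bounds

The idea is to exchange two tightly bound pairs. The ground state stays positive during the exchange, while a short sum of determinants must vanish somewhere.

*Exchange manifolds.* Let $M_1=S^1$, $M_2=S^2$ and $M_3=S^2\times S^1$, where $S^1$ is the equator of the unit sphere. For $\omega\in M_1$ or $M_2$, define a configuration by

$$
x_{1,2}=\bar x\pm\Gamma\omega,\qquad y_{1,2}=\bar y\pm\Gamma'\omega,
\tag{10}
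$$

with the other particles fixed. Here $\Gamma$ and $\Gamma'$ are real $3\times3$ matrices. For $(\omega,\omega')\in M_3$, which requires $p\ge4$, move particles $3$ and $4$ of each species in the same way, using $\omega'$ and their own centers and matrices.

Collect all centers, matrices and fixed positions into a parameter $z$. Write $R_z:M_m\to\mathbb T^N$ for the resulting map.

Choose $z_0$ so that $Y=X$ throughout, all matrices equal a small multiple of the identity, and the $x_i$ remain distinct. By Lemma 3 and compactness, there is a ball $\mathcal Z$ around $z_0$ such that

$$
\Psi_0\ge c_0>0\quad\text{on }R_z(M_m)\text{ for all }z\in\mathcal Z .
\tag{11}
$$

At a fixed point of $M_m$, the configuration is a linear function of $z$ onto $\mathbb R^{3N}$. Its nonzero singular values do not depend on that point, because $\omega$ and $\omega'$ are unit vectors. Lebesgue measure on $\mathcal Z$ therefore maps to a measure of uniformly bounded density. The chain rule gives, for smooth $f$ and $s=1,2$,

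$$
\int_{\mathcal Z}\|f\circ R_z\|_{H^s(M_m)}^2\,dz\le C\|f\|_{H^s}^2 .
\tag{12}
$$

*Forced zeros.* The map $\omega\to-\omega$ exchanges two particles of each species. The factor $A_k^\uparrow$ is odd under the spin-up exchange and even under the spin-down exchange. Hence $A_k^\uparrow\circ R_z$ is odd in $\omega$, and likewise in $\omega'$. For every $z\in\mathcal Z$, this forces a zero of $\Phi$ as follows.

1. For one determinant, the odd function $A_1^\uparrow$ vanishes somewhere on $M_1$.

2. For two determinants, the Borsuk–Ulam theorem gives a common zero of $A_1^\uparrow$ and $A_2^\uparrow$ on $M_2$. For one complex determinant, apply it to the real and imaginary parts of $A_1^\uparrow$.

3. For three determinants, $(A_1^\uparrow,A_2^\uparrow,A_3^\uparrow)$ is a section of $L\oplus L\oplus L$ over $\mathbb{RP}^2\times\mathbb{RP}^1$. The line bundle $L$ has first Stiefel–Whitney class $\alpha+\beta$ in the cohomology ring $\mathbb F_2[\alpha,\beta]/(\alpha^3,\beta^2)$. The top class of the sum is $(\alpha+\beta)^3=\alpha^2\beta\ne0$. A bundle with nonzero top class has no nowhere-zero section [16], so the three functions have a common zero on $M_3$.

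4. For one dense determinant, the matrix satisfies $F(-\omega)=\Pi F(\omega)$, where $\Pi$ is a product of two disjoint transpositions. Suppose $F$ is invertible on all of $M_2$. After a possible sign change of one column, it maps into $GL^+(N,\mathbb R)$. Since $S^2$ is simply connected, $F$ lifts to a map $\tilde F$ into the universal covering group. The product $\tilde F(-\omega)\tilde F(\omega)^{-1}$ is a continuous lift of $\Pi$, so it is a constant $\tilde\Pi$. Applying this twice gives $\tilde\Pi^2=1$. But $\Pi$ is a rotation by $\pi$ in a plane, and its lifts square to the nontrivial class of a $2\pi$ rotation. Hence $\det F$ vanishes somewhere on $M_2$.

In each case, (11) gives $\max_{M_m}|u\circ R_z|\ge c_0$ for all $z\in\mathcal Z$.

*The cost of a zero.* For smooth $v$ on $M_m$ and $0<\varepsilon\le1/2$,

$$
\|v\|_\infty^2\le C\times
\begin{cases}
\|v\|_{H^1}^2, & m=1,\\
\log(1/\varepsilon)\,\|v\|_{H^1}^2+\varepsilon^2\|v\|_{H^2}^2, & m=2,\\
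\varepsilon^{-1}\|v\|_{H^1}^2+\varepsilon\,\|v\|_{H^2}^2, & m=3.
\end{cases}
\tag{13}
$$

These are the Sobolev, Brezis–Gallouët [17] and Agmon inequalities. A partition of unity reduces them to a flat torus. There they follow by splitting the Fourier series at $|q|=1/\varepsilon$ and applying Cauchy–Schwarz to each part.

Apply (13) to mollifications of $u$, which converge uniformly and in the relevant Sobolev norms. Integrate over $z$, and use (12) and (8). For $m=1$ this gives $\Delta E\ge c$. If $\Delta E\le\delta\le1$, the other two cases give

$$
c\le\delta\log(1/\varepsilon)+\varepsilon^2(\sigma^2+\delta)\quad(m=2),\qquad
c\le\delta/\varepsilon+\varepsilon(\sigma^2+\delta)\quad(m=3).
$$

For small $\delta$, choose $\varepsilon=e^{-c/(2\delta)}$ and $\varepsilon=2\delta/c$, respectively. Then

$$
\sigma^2+\delta\ge\tfrac c2\,e^{c/\delta}\quad(m=2),\qquad
\sigma^2+\delta\ge\frac{c^2}{4\delta}\quad(m=3).
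$$

After adjusting $c$, these are all the lower bounds of Theorem 2.

### C. Upper bounds

We remove a neighborhood of $Z_D\cup Z'$ from the ground state. The logarithmic cutoff used for this is that of Carleo and Rossi [8]. Appendix C gives the estimates.

**Lemma 4.** For $D=2,3,4$ and small $\varepsilon$, there is a smooth invariant $g$ vanishing near $Z_D\cup Z'$ such that $u=(1-g)\Psi_0$ obeys these bounds:

| $D$ | Bound on $\Vert u\Vert_{H^1}^2$ | Bound on $\Vert u\Vert_{H^2}^2$ |
|---|---|---|
| 2 | $C/\log(1/\varepsilon)$ | $C\varepsilon^{-4}$ |
| 3 | $C\varepsilon$ | $C/\varepsilon$ |
| 4 | $C/\log(1/\varepsilon)$ | $C/\log(1/\varepsilon)$ |

By (9), a suitable $\varepsilon$ gives $\Phi=g\Psi_0$ an energy error at most $\delta/2$. Its variance is then at most $e^{C/\delta}$ for $D=2$, at most $C/\delta$ for $D=3$, and arbitrarily small for $D=4$. It remains to write $\Phi$ in each required form.

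- **Block-diagonal determinants.** Equation (2) uses $D$ of them.
- **One geminal or one dense determinant.** Apply Lemma 2 to the function with $D=2$.
- **One complex determinant.** Replace $t_k$ by $t_1+it_2$ in $V_k$. The resulting product vanishes only within $Z_2$, so it divides the function with $D=2$ smoothly.
- **Two geminals.** Take $D=4$. Let $s'$ be a smooth function of $(V_1^2+V_2^2)/\sum_{k\le4}V_k^2$ that equals $0$ below $1/3$ and $1$ above $2/3$. Lemma 2 applies to $s'\Phi$ with indices $1,2$, and to $(1-s')\Phi$ with indices $3,4$.
- **One geminal for $N=4$.** Take $D=4$ and replace (4) by the matrix below. It is equivariant and has determinant $\Phi$, and the construction (5) is unchanged.

$$
\varphi=\begin{pmatrix}1+\Phi/4&1-\Phi/4\\1-\Phi/4&1+\Phi/4\end{pmatrix}.
$$

Finally, Lemma 1(b) approximates all these orbitals and kernels in $C^2$ by actual networks. The wave functions then converge in $H^2$, so their energies and variances converge. This completes the proof of Theorem 2. ∎

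## V. Discussion

The inclusion found in Ref. [2] is strict for the UFG ground state itself, and no increase in network size removes the separation. For $N\ge8$, a real Slater FermiNet needs exactly two determinants to converge the energy, and exactly four to converge the variance with it. The AGPs FermiNet needs one and at most two.

Variational Monte Carlo usually relies on the variance falling as the energy converges. With two or three real determinants, Theorem 2 shows that the variance must instead diverge. The same holds for one real dense determinant and for one complex block-diagonal determinant. In particular, the second determinant in the $H^2$ theorem of Ref. [8] cannot be dropped for this system, even if the orbitals are trainable.

Theorem 1 limits how large the separation can be. Once the network may grow polynomially, three determinants match the energy of any AGPs FermiNet. This is consistent with the exponential growth reported in Ref. [2], where the network size was fixed. It also shows that the failure seen there with 32 determinants must come from the size or the training of the network, since the determinant count is sufficient.

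Our results concern representation and give no new numerical energies. Theorem 1 does not bound the weights or show that training finds them. The constants in Theorem 2 are not explicit, and we make no claim about the thermodynamic or zero-range limits. We have not determined $\sigma_*^2$ for three determinants when $N<8$, or for one geminal when $N\ge6$. Whether a single geminal can always reach zero variance for this ground state remains open.

## Appendix A: Programs and Networks

We prove Lemma 1 by the standard finite-difference construction. As $\kappa\to0$,

$$
\frac{\tanh\kappa x}{\kappa}\to x,\qquad
\frac{\tanh(1+\kappa x)+\tanh(1-\kappa x)-2\tanh1}{\kappa^2\tanh''(1)}\to x^2,
$$

in $C^2$ on bounded sets. Products follow from squares by polarization.

Store each program value as an affine combination of units. The first layer copies the inputs and leaves all other units equal to zero. Each later layer performs one step and writes into $O(1)$ previously unused units. The residual connections preserve earlier values, and the required averages are inputs to every layer.

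Induction on the steps gives convergence in $W^{1,\infty}$, because the inputs are Lipschitz. This proves (a). If the distance input is not used, all inputs are smooth and the convergence is in $C^2$.

For (b), truncate the Fourier series of $f$ to a cube of wave vectors. This preserves invariance and converges in $C^2$. An invariant trigonometric polynomial is a polynomial in $\cos r^{(k)}$, $\sin r^{(k)}$ and the power sums $\sum_je^{iq\cdot x_j}$ and $\sum_je^{iq\cdot y_j}$. It is therefore the output of a program that does not use the distance input. A final layer copies each output into a single unit, up to a constant factor. ∎

## Appendix B: Positivity of the Ground State

We prove Lemma 3. The three-dimensional Fourier transform of $\cosh^{-2}|r|$ is

$$
-\frac{4\pi}{q}\,\frac{d}{dq}\,\frac{\pi q/2}{\sinh(\pi q/2)}>0,
$$

and it is also positive at $q=0$. By Poisson summation, the smooth function $W$ has strictly positive, summable Fourier coefficients $\hat W_q$.

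Regard $\Psi(X,Y)$ as the kernel of a Hilbert–Schmidt operator on the antisymmetric subspace of $L^2(\mathbb T^p)$. With $K$ the kinetic energy of $p$ particles,

$$
H\Psi=K\Psi+\Psi K-\mathcal W\Psi,\qquad
\mathcal W\Psi=\sum_\alpha F_\alpha\Psi F_\alpha .
$$

The $F_\alpha$ multiply by $\hat W_q^{1/2}\sum_i\cos(q\cdot x_i)$ or $\hat W_q^{1/2}\sum_i\sin(q\cdot x_i)$. Both $\mathcal W$ and $\mathcal T_t\Psi=e^{-tK}\Psi e^{-tK}$ preserve positive semidefinite operators. By the Dyson series, so does $e^{-tH}$.

*A positive ground state exists.* The spectrum is discrete, and $H$ commutes with taking adjoints. The ground space is therefore spanned by self-adjoint operators. Write one of them as $\Psi=\Psi_+-\Psi_-$, with $\Psi_\pm\ge0$ and $\Psi_+\Psi_-=0$.

Since $\langle\Psi_+,e^{-H}\Psi_-\rangle\ge0$, the operator $\Psi_++\Psi_-$ has an expectation of $e^{-H}$ at least as large as that of $\Psi$. It has the same norm, so it is also a ground state. Hence both $\Psi_\pm$ lie in the ground space.

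*It is injective.* For a ground state $\Psi\ge0$, Duhamel's formula reads

$$
e^{-tE_0}\Psi=\mathcal T_t\Psi+\int_0^te^{-sE_0}\,\mathcal T_{t-s}\mathcal W\Psi\,ds .
\tag{B1}
$$

Every term is positive semidefinite. If $\Psi f=0$, taking the expectation in $f$ gives $\Psi e^{-tK}f=0$. Continuity of the integrand at $s=t$ also gives $\Psi F_\alpha f=0$. The projection onto $\ker\Psi$ thus commutes with $e^{-tK}$ and with all $F_\alpha$.

The functions $F_\alpha$ determine the measure $\sum_i\delta_{x_i}$, so they separate unordered configurations. By the Stone–Weierstrass theorem, the projection commutes with multiplication by every continuous symmetric function. It is therefore multiplication by the indicator of a symmetric set.

The kernel of $e^{-tK}$ is proportional to $\det[k_t(x_i-y_j)]$, where $k_t$ is the one-particle heat kernel. It is real analytic and not identically zero, so it is nonzero almost everywhere. Commutation then forces the indicator to be constant. Hence $\ker\Psi=\{0\}$.

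*It is unique.* Because $\Psi_+\Psi_-=0$, every self-adjoint ground state is positive or negative definite. Two definite operators cannot be orthogonal in the trace inner product, so the ground state is nondegenerate. Let $\Psi_0$ be the positive normalized one. Complex conjugation preserves both $H$ and positivity, so $\Psi_0$ is real. It is smooth by elliptic regularity.

*Its diagonal is positive.* A continuous positive semidefinite kernel has a nonnegative diagonal. Equation (B1) therefore gives

$$
e^{-tE_0}\Psi_0(X,X)\ge\langle\kappa_X,\Psi_0\kappa_X\rangle,
$$

where $\kappa_X$ is the kernel of $e^{-tK}$ with one argument fixed at $X$. For distinct $x_i$, the translates $k_t(x_i-\cdot)$ are linearly independent, since all Fourier coefficients of $k_t$ are nonzero. Thus $\kappa_X\ne0$, and the right side is strictly positive. ∎

## Appendix C: Cutoff Estimates

We prove Lemma 4, beginning with the geometry of $Z_D$.

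Let $\mathbf e_1,\mathbf e_2,\mathbf e_3$ be the Cartesian unit vectors and let $\mathbf e_4$ be their sum. The equation $V_k=0$ means that some equal-spin pair satisfies

$$
\mathbf e_k\cdot(r_i-r_j)\equiv0\quad\text{or}\quad
\mathbf e_k\cdot(r_i+r_j)\equiv\theta_k\pmod{2\pi},
$$

where $\theta_1=\theta_2=\theta_3=0$ and $\theta_4=\pi$. Choose one such equation for each $k\le D$.

For $D\le3$ their linear parts are independent. For $D=4$ they are dependent only if all four involve the same pair and the same sign. With the plus sign the equations are then inconsistent. With the minus sign they define the collision set $r_i=r_j$, which has codimension three and on which $\Psi_0=0$.

Thus $Z_D\cup Z'$ is a finite union of flat subtori $S$, and this family is preserved by relabeling. Each $S$ has codimension at least $D$, except for the collision sets when $D=4$.

Let $d$ be the distance to $S$. Fix a smooth $\vartheta:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Set $g=\prod_Sg_S$, with

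$$
g_S=\vartheta(d/\varepsilon)\quad(D=3),\qquad
g_S=\vartheta\!\left(3-\frac{\log d}{\log\varepsilon}\right)\quad(D=2,4).
$$

The product is smooth and invariant. The product rule and the smoothness of $\Psi_0$ give

$$
\|u\|_{H^1}^2\le C\sum_SI_S,\qquad
\|u\|_{H^2}^2\le C\sum_S(I_S+I_S'),
$$

where

$$
I_S=\int\big[(1-g_S)^2+|\nabla g_S|^2\big],\qquad
I_S'=\int\Psi_0^2\,\big[|\nabla^2g_S|^2+|\nabla g_S|^4\big]
$$

and $\nabla^2$ denotes the Hessian.

For $D=3$, the integrands are supported in a tube of volume $O(\varepsilon^3)$. The first and second derivatives of $g_S$ are $O(\varepsilon^{-1})$ and $O(\varepsilon^{-2})$. Hence $I_S\le C\varepsilon$ and $I_S'\le C/\varepsilon$.

For $D=2,4$, put $\ell=\log(1/\varepsilon)$. The derivatives are supported in $\varepsilon^2\le d\le\varepsilon$, where $|\nabla g_S|\le C/(\ell d)$ and $|\nabla^2g_S|\le C/(\ell d^2)$. In codimension $q$,

$$
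I_S\le C\varepsilon^q+\frac C{\ell^2}\int_{\varepsilon^2}^{\varepsilon}\rho^{q-3}\,d\rho,\qquad
I_S'\le\frac C{\ell^2}\int_{\varepsilon^2}^{\varepsilon}\rho^{q-5}\,d\rho .
$$

For $q\ge2$ these give $I_S\le C/\ell$ and $I_S'\le C\varepsilon^{-4}$. For $q\ge4$ the second bound improves to $C/\ell$. Near a collision set, $|\Psi_0|\le Cd$ supplies an extra factor $\rho^2$ in the second integral, so $I_S'\le C\varepsilon$. These are the bounds stated in Lemma 4. ∎
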